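\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{algo}[thm]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ninf}{\mathbb{N}_{\infty}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GP}{\mathsf{GP}^2}
\newcommand{\GF}{\mathsf{GF}^2}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[A short proof for $\GP$]{A short proof of the exponential time
bound for two-variable guarded logic with local Presburger constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logic $\GP$ adds to the two-variable guarded fragment the ability to
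compare weighted counts of the neighbours of an element. Its
satisfiability problem is known to be $\EXP$-complete. We give a short
proof of the upper bound from first principles, covering binary
coefficients, congruences and infinite counts. The algorithm deletes
types of pairs, and each deletion is decided by graph reachability. The
proof needs no normal form, no tree automata, and no theorem on the size
or the support of solutions of integer programs.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper is about $\GP$, the two-variable guarded fragment $\GF$
enriched with \emph{local Presburger quantifiers}. A formula of this
logic can say, for instance, that an element has an even number of
incoming edges and at least twice as many outgoing ones. Bednarczyk,
Or{\l}owska, Pacanowska and Tan~\cite{BOPT} introduced the logic and
proved it decidable. Its complexity was determined by Lu and
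Tan~\cite{LT} and, independently, by Bednarczyk and Fiuk~\cite{BF}.

\begin{thm}
\label{thm:main}
The satisfiability problem for $\GP$ is $\EXP$-complete.
\end{thm}

As in~\cite{LT}, the lower bound is Gr\"adel's theorem that
satisfiability is $\EXP$-hard already for
$\GF$~\cite[Corollary~4.6]{Gr}. We give a simpler proof of the upper
bound, which relies on no earlier result and yields the running time
$2^{O(n^2)}$ on formulas of length~$n$.

Two observations make the proof short. The first is arithmetical. The
earlier proofs show that the linear constraints on the neighbourhood of
an element, if solvable, have a solution that can be written with
polynomially many bits. An exponential time algorithm has no need for
such a solution. It can search a graph of exponential size whose edges
double a vector or add a column to it, and a short induction shows that
the search is complete. The second observation is logical. We describe an
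element $a$ by the sets of subformulas true of the pairs $(a,b)$, where
$b$ ranges over \emph{all} elements, including $a$ itself and the
elements not adjacent to~$a$. Unary types, self-loops, isolated elements
and quantification over the whole domain are then covered by the same
test as ordinary edges.

\para{Acknowledgement.}
The techniques that we combine are known. Type elimination is due to
Pratt~\cite{Pr}. The plan of deleting an edge when a linear system has no
solution, and then unfolding the surviving edges into a tree, is that of
Lu and Tan~\cite{LT}. Types made of subformulas appear in the
quasi-models of Andr\'eka, van Benthem and N\'emeti~\cite{ABN},
elimination of pairs in the work of Rudolph, Kr\"otzsch and
Hitzler~\cite{RKH}, and star types in the work of
Pratt-Hartmann~\cite{PH}.

We claim no novelty for Lemma~\ref{lem:equations}.
Papadimitriou~\cite{Pa} gave a pseudo-polynomial algorithm for integer
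programs with a fixed number of rows. Eisenbrand and
Weismantel~\cite{EW} reduced the problem to reachability by means of the
Steinitz lemma, and Jansen and Rohwedder~\cite{JR} solved it by splitting
solutions into halves. The device we use, removing the last binary digit
of every variable, comes from the automata approach to Presburger
arithmetic~\cite{BC}. Dadush et al.~\cite{DDHSW} have recently used it to
count solutions.

\para{Other related work.}
Kupke, Pattinson and Schr\"oder~\cite{KPS} apply type elimination,
together with results from integer programming, to Presburger modal logic
with global assumptions. That logic has no inverse relations. Benedikt,
Lu and Tan~\cite{BLT} show that \emph{finite} satisfiability for $\GP$ is
$\EXP$-complete, and Benedikt, Lu, Perry and Tan~\cite{BLPT} show that it
stays decidable when separate global Presburger constraints are added.
These problems differ from ours, since some satisfiable $\GP$ formulas
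have no finite model.

\para{Organisation.}
Section~\ref{sec:presburger} contains all the arithmetic, and
Section~\ref{sec:logic} defines the logic. Section~\ref{sec:main} proves
the upper bound and compares the argument with the earlier ones.
Section~\ref{sec:conclusion} has some closing remarks.

\section{Presburger arithmetic}
\label{sec:presburger}

We write $\N=\{0,1,2,\ldots\}$ and $\Ninf=\N\cup\{\infty\}$. The value
$\infty$ is larger than every natural number, a sum with an infinite
summand is infinite, $0\cdot\infty=0$, and $\lambda\cdot\infty=\infty$
for $\lambda>0$. The size of every infinite set is taken to be $\infty$.

\para{Linear constraints.}
A \emph{linear constraint} is an expression $s\circledast s'$. Each of
its two \emph{sides} $s,s'$ has the form
$\delta+\lambda_1z_1+\cdots+\lambda_kz_k$, with distinct variables $z_i$
and with $\delta,\lambda_i\in\N$. The variable $z_i$ \emph{occurs} in
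this side if $\lambda_i\neq0$. The \emph{comparison} $\circledast$ is
among
\[
=,\quad \neq,\quad \leq,\quad \geq,\quad <,\quad >,\quad
\equiv_d,\quad \not\equiv_d \qquad (d\geq 1).
\]
Here $m\equiv_d m'$ means that $m$ and $m'$ are finite and $d$ divides
$m-m'$, and $\not\equiv_d$ is the negation of $\equiv_d$. Thus the
negation of a constraint is again a constraint. We call the numbers
$\delta$, $\lambda_i$ and $d$ \emph{coefficients}. A \emph{system} is a
finite set of constraints, and a \emph{solution} is an assignment that
makes all of them true.

Our systems will have few constraints, but many variables and large
coefficients. We begin with equations. Let $\|u\|$ denote the largest
absolute value of an entry of the vector $u$.

\begin{lem}
\label{lem:equations}
Let $t\geq1$ and $K\geq2$. Suppose that $M\in\Z^{t\times k}$ and
$v\in\Z^t$, where $k\leq K$ and all entries have absolute value at most
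$K$. Then one can decide in time $K^{O(t)}$ whether $Mz=v$ for some
$z\in\N^k$.
\end{lem}

\begin{proof}
Consider the directed graph whose vertices are the vectors $u\in\Z^t$
with $\|u\|\leq3K^2$. It has an edge from $u$ to $2u$, and from $u$ to
$u+m$ for each column $m$ of $M$, whenever the target is a vertex. The
graph has size $K^{O(t)}$, so it is enough to show that $Mz=v$ is
solvable if and only if $v$ is reachable from $0$.

The set $\{Mz: z\in\N^k\}$ contains $0$ and is closed under doubling and
under adding a column. Hence it contains every reachable vertex.

For the converse, we show that $Mz$ is reachable whenever $z\in\N^k$ and
$\|Mz\|\leq K^2$, by induction on the sum of the entries of $z$. The case
$z=0$ is trivial. Otherwise write $z=2z'+e$ with $z'\in\N^k$ and
$e\in\{0,1\}^k$. Since $\|Me\|\leq K^2$, we have
\[
\|Mz'\|\ =\ \tfrac12\,\|Mz-Me\|\ \leq\ K^2,
\]
so $Mz'$ is reachable by the induction hypothesis. Double it, and then
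add the columns selected by $e$ one at a time. This leads to $Mz$, and
the norm never exceeds $2K^2+K^2$.
\end{proof}

The other comparisons and the value $\infty$ reduce to
Lemma~\ref{lem:equations} by trying all cases.

\begin{thm}
\label{thm:systems}
Consider a system of at most $t$ linear constraints, where $t\geq1$. Let
$K\geq2$ be an upper bound on $t$, on the number of variables and on the
coefficients. Then one can decide in time $K^{O(t)}$ whether the system
has a solution in $\N$, and whether it has one in $\Ninf$.
\end{thm}

\begin{proof}
\textbf{(Solutions in $\N$)}
For a constraint $s\circledast s'$, put $f=s-s'$ and take two fresh
variables $w,w'$ ranging over $\N$. Replace the constraint by an equation
as follows.
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
=    & f=0      & <            & f=-w-1\\
\geq & f=w      & \neq         & f=w+1\ \text{ or }\ f=-w-1\\
\leq & f=-w     & \equiv_d     & f=dw-dw'\\
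>    & f=w+1    & \not\equiv_d & f=dw-dw'+\rho\ \text{ for some }0<\rho<d
\end{array}
\]
There are at most $K$ choices for each constraint. We obtain at most
$K^t$ systems of equations, and the given system is solvable if and only
if one of them is. Each has at most $3K$ variables and entries of
absolute value at most $2K$, so Lemma~\ref{lem:equations} applies with
$3K$ in place of $K$.

\textbf{(Solutions in $\Ninf$)}
Let $I$ be a set of sides of the system. An \emph{$I$-assignment} is an
assignment that gives finite values to the variables occurring in some
side outside $I$, and the value $\infty$ to all other variables.

Suppose there is a solution, and let $I$ be the set of sides that it
makes infinite. Every variable occurring in a side outside $I$ has a
finite value. Raising all other variables to $\infty$ changes the value
of no side. So some $I$-assignment is a solution, and it suffices to look
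for such a solution for each of the at most $4^t$ sets $I$.

Fix $I$. All $I$-assignments make the same sides infinite, namely those
in which a variable of value $\infty$ occurs. The truth of a constraint
with an infinite side depends only on which of its sides are infinite.
Such a constraint is therefore true under all $I$-assignments or false
under all of them. If one is false, discard $I$. Otherwise delete all
these constraints. Every variable occurring in the remaining constraints
is required to be finite, so the first part of the proof applies.
\end{proof}

\section{Two-variable guarded fragment with local Presburger quantifiers}
\label{sec:logic}

Formulas use the variables $x$ and $y$, unary and binary predicates, and
equality. There are no constant or function symbols. Equalities count as
atoms, and numbers are written in binary. The \emph{reverse}
$\overline{\varphi}$ of a formula $\varphi$ is obtained by exchanging $x$
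and $y$ everywhere, in bound as well as in free occurrences. We write
$\cA\models\varphi(a,b)$ if $\varphi$ holds in the structure $\cA$ when
$x$ is assigned $a$ and $y$ is assigned $b$.

\para{Local Presburger quantifiers.}
A \emph{counting term} is an expression $\#_y^{r}[\varphi]$, where
$\varphi$ is a formula and $r$ is an atom, called the \emph{guard}. Its
value at an element $a$ of $\cA$ is the number of elements $b$ with
$\cA\models(r\wedge\varphi)(a,b)$. Consider the expression
\begin{equation}
\label{eq:quantifier}
\cP\quad:=\quad
\delta+\sum_i\lambda_i\cdot\#_y^{r_i}[\varphi_i]
\quad\circledast\quad
\delta'+\sum_i\lambda'_i\cdot\#_y^{r'_i}[\varphi'_i],
\end{equation}
with coefficients and comparison as in Section~\ref{sec:presburger}. It
binds $y$, and it holds at $a$ if the comparison is true in $\Ninf$ when
each counting term takes its value at $a$. If every guard contains both
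variables, then $\cP$ is a \emph{local Presburger (LP) quantifier}. So is
its reverse, which binds $x$ and has the symmetric meaning.

\para{The guarded fragment class.}
The formulas of $\GP$ are generated from the atoms by Boolean
connectives, LP quantifiers, and the guarded quantifiers
$\exists\vec z\,(r\wedge\varphi)$ and $\forall\vec z\,(r\to\varphi)$. In
the last two, $r$ is an atom containing the variables $\vec z$ and all
free variables of $\varphi$. Omitting the LP quantifiers gives $\GF$. As
$x=x$ is a guard, $\exists x\,\varphi(x)$ and $\forall x\,\varphi(x)$ are
both expressible. A formula is \emph{satisfiable} if it holds in some
structure, finite or infinite, under some assignment.

\begin{rem}
\label{rem:notation}
We use one notation for all quantifiers. Read
$\forall\vec z\,(r\to\varphi)$ as
$\neg\exists\vec z\,(r\wedge\neg\varphi)$, and
$\exists xy\,(r\wedge\varphi)$ as
$\exists x\,(x=x\wedge\exists y\,(r\wedge\varphi))$. Then write
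$\exists y\,(r\wedge\varphi)$ as $\#_y^r[\varphi]\geq1$, and likewise for
$\exists x$. The length of a formula grows by at most a constant factor.
Up to reversal, every quantified subformula now has the
form~\eqref{eq:quantifier} and is of one of two kinds:
\begin{itemize}
\item \emph{local}: every guard contains both variables;
\item \emph{global}: it is a sentence $\#_y^r[\varphi]\geq1$, where $x$
is not free in $r\wedge\varphi$.
\end{itemize}
\end{rem}

\section{The satisfiability of \texorpdfstring{$\GP$}{GP2} with
arithmetic over \texorpdfstring{$\Ninf$}{N-infinity}}
\label{sec:main}

Fix a $\GP$ formula $\Phi$ of length $n$, written as in
Remark~\ref{rem:notation}. Section~\ref{subsec:terminology} defines good
sets of types, and Section~\ref{subsec:characterisation} shows that they
characterise the satisfiability of $\Phi$. The algorithm and its running
time follow in Sections~\ref{subsec:algorithm}
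and~\ref{subsec:complexity}, and the comparison with earlier proofs in
Section~\ref{subsec:comparison}.

\subsection{Terminology}
\label{subsec:terminology}

Let $\Gamma$ consist of the subformulas of $\Phi$ and of
$\overline{\Phi}$, together with all atoms in $x,y$ built from equality
and the predicates of $\Phi$. This set has $O(n)$ members and is closed
under subformulas and reversal. For $\tau\subseteq\Gamma$, let
$\overline{\tau}=\{\overline{\varphi}:\varphi\in\tau\}$.

A type is meant to list the formulas true of a pair $(a,b)$, where
possibly $a=b$.

\begin{defi}
\label{def:type}
A \emph{type} is a set $\tau\subseteq\Gamma$ with the following
properties.
\begin{itemize}
\item It contains $x=x$ and respects the Boolean connectives. That is,
for formulas in $\Gamma$, it contains $\neg\varphi$ exactly when it omits
$\varphi$, it contains $\varphi\wedge\psi$ exactly when it contains both
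conjuncts, and so on.
\item If it contains $x=y$, then $\overline{\tau}=\tau$, and for each
binary predicate $R$ it contains $R(x,x)$ exactly when it contains
$R(x,y)$.
\end{itemize}
A type containing $x=y$ is a \emph{loop}. The \emph{source} of a type is
the set of its members in which $y$ is not free.
\end{defi}

A star is meant to list the types of the pairs $(a,b)$ for a fixed $a$.

\begin{defi}
\label{def:star}
Let $T$ be a set of types. A \emph{star over $T$} is a finite or infinite
family $(\tau_j)_{j\in J}$ of members of $T$, with repetitions allowed,
that meets three conditions.
\begin{enumerate}
\item[(S1)] All the types $\tau_j$ have the same source.
\item[(S2)] There is exactly one $j$ for which $\tau_j$ is a loop.
\item[(S3)] A formula $\cP\in\Gamma$ of the form~\eqref{eq:quantifier}
belongs to the common source if and only if its comparison is true when
each term $\#_y^r[\varphi]$ takes the value
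$|\{j\in J: r,\varphi\in\tau_j\}|$.
\end{enumerate}
\end{defi}

\begin{defi}
\label{def:good}
A type $\tau\in T$ is \emph{bad in $T$} if $\overline{\tau}\notin T$ or
$\tau$ occurs in no star over $T$. The set $T$ is \emph{good} if none of
its members is bad in $T$.
\end{defi}

\subsection{The characterisation of the satisfiability of
\texorpdfstring{$\Phi$}{Phi}}
\label{subsec:characterisation}

\begin{thm}
\label{thm:characterisation}
The formula $\Phi$ is satisfiable if and only if it belongs to some type
in some good set.
\end{thm}

\begin{proof}
\textbf{(only if)}
Suppose that $\Phi$ holds of some pair in a structure $\cA$ with domain
$A$. For $a,b\in A$ let
$\mathrm{tp}(a,b)=\{\varphi\in\Gamma:\cA\models\varphi(a,b)\}$, and let
$T$ be the set of all these types. One of them contains $\Phi$. The
reverse of $\mathrm{tp}(a,b)$ is $\mathrm{tp}(b,a)$. For each $a$, the
family $(\mathrm{tp}(a,b))_{b\in A}$ is a star: its source consists of
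formulas about $a$ alone, its loop is at $b=a$, and (S3) is the semantics
of~\eqref{eq:quantifier}. Hence $T$ is good.

\textbf{(if)}
Let $T$ be good and let $\Phi\in\tau_0\in T$. We grow a tree level by
level. For a node $a$, let $B(a)$ consist of $a$, its children, and its
parent if it has one. Together with the tree we choose types
$\tau(a,b)\in T$, for $b\in B(a)$, such that
\begin{enumerate}
\item[(i)] $(\tau(a,b))_{b\in B(a)}$ is a star whose loop is $\tau(a,a)$;
\item[(ii)] $\tau(b,a)=\overline{\tau(a,b)}$.
\end{enumerate}
For the root, take a star over $T$ in which $\tau_0$ occurs. Identify the
index of its loop with the root, and the other indices with new children
of the root. Next let $b$ be a child of $a$. The type
$\overline{\tau(a,b)}$ lies in $T$, so it occurs in a star over $T$. It
is not a loop, because loops are their own reverses and $\tau(a,b)$ is
not a loop. In that star, identify one index of $\overline{\tau(a,b)}$
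with $a$, the index of the loop with $b$, and the other indices with new
children of $b$. This secures (i) and (ii).

Let $\cA$ be the structure on the nodes of the tree given by
\[
U^{\cA}=\{a: U(x)\in\tau(a,a)\},\qquad
R^{\cA}=\{(a,b): b\in B(a)\text{ and }R(x,y)\in\tau(a,b)\}.
\]
We claim that for all $\varphi\in\Gamma$, all nodes $a$ and all
$b\in B(a)$,
\begin{equation}
\label{eq:truth}
\cA\models\varphi(a,b)\quad\Longleftrightarrow\quad\varphi\in\tau(a,b).
\end{equation}
Since $\tau_0$ is one of the types $\tau(a,b)$, the claim implies that
$\Phi$ is satisfiable.

We use induction on the length of $\varphi$. By (ii), the claim for
$\varphi$ implies the claim for $\overline{\varphi}$. Boolean connectives
are handled by Definition~\ref{def:type}. This leaves three cases.

\smallskip
\underline{\emph{Case 1}}: an atom $x=x$, $x=y$, $R(x,y)$, $U(x)$ or
$R(x,x)$.

Every type contains $x=x$. For $x=y$ use (i), and for $R(x,y)$ use the
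definition of $\cA$. For $U(x)$ and $R(x,x)$ we may assume $b=a$, by
(S1). The claim then follows from the definition of $\cA$, since the loop
$\tau(a,a)$ contains $R(x,x)$ exactly when it contains $R(x,y)$.

\smallskip
\underline{\emph{Case 2}}: a local formula $\cP$ of the
form~\eqref{eq:quantifier}.

Let $\#_y^r[\psi]$ be one of its terms. As $r$ contains both variables,
$\cA\models r(a,c)$ is possible only for $c\in B(a)$. By the induction
hypothesis, the value of the term at $a$ is therefore
$|\{c\in B(a): r,\psi\in\tau(a,c)\}|$. So \eqref{eq:truth} is condition
(S3) for the star at $a$.

\smallskip
\underline{\emph{Case 3}}: a global sentence $\cP$, say
$\#_y^r[\psi]\geq1$.

We first check that all the types in the tree contain the same sentences.
By (S1), the type $\tau(a,b)$ has the same sentences as $\tau(a,a)$, and
$\tau(b,a)$ has the same sentences as $\tau(b,b)$. Reversing the second
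statement by (ii), we see that $\tau(a,b)$ also has the same sentences as
$\tau(b,b)$. The assertion follows because the tree is connected.

If $\cP\in\tau(a,b)$, then (S3) gives a node $c\in B(a)$ with
$r,\psi\in\tau(a,c)$. By the induction hypothesis, $c$ is a witness for
$\cP$ in $\cA$. Conversely, let $c$ be any witness for $\cP$ in $\cA$.
Since $x$ is not free in $r\wedge\psi$, we have
$\cA\models(r\wedge\psi)(c,c)$, so $r,\psi\in\tau(c,c)$ by the induction
hypothesis. Then $\cP\in\tau(c,c)$ by (S3), and hence $\cP\in\tau(a,b)$.
\end{proof}

\subsection{The algorithm}
\label{subsec:algorithm}

By Theorem~\ref{thm:characterisation}, it is enough to compute the
largest good set.

\begin{algo}
\label{alg:main}
On input $\Phi$:
\begin{enumerate}
\item Let $T$ be the set of all types.
\item While some type is bad in $T$, remove one such type from $T$.
\item Accept if some type in $T$ contains $\Phi$, and reject otherwise.
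\end{enumerate}
\end{algo}

The final set $T$ is good. Moreover, if a good set $T'$ is contained in
the current set $T$, then no member of $T'$ is bad in $T$, because a star
over $T'$ is also a star over $T$. So every good set is contained in the
final one. By Theorem~\ref{thm:characterisation}, the algorithm accepts
exactly the satisfiable formulas.

\subsection{The complexity analysis of Algorithm~\ref{alg:main}}
\label{subsec:complexity}

\begin{lem}
\label{lem:star}
Given a set $T$ of types and $\tau\in T$, one can decide in time
$2^{O(n^2)}$ whether $\tau$ occurs in a star over $T$.
\end{lem}

\begin{proof}
Let $\sigma$ range over the types in $T$ that have the same source as
$\tau$. By (S1), only these can occur in the star. Take a variable
$z_\sigma$ with values in $\Ninf$ for the number of occurrences of
$\sigma$. A family with these multiplicities is a star containing $\tau$
if and only if the following constraints hold:
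\begin{itemize}
\item $z_\tau\geq1$;
\item $\sum_{\sigma\text{ a loop}}z_\sigma=1$, which expresses (S2);
\item for each $\cP\in\Gamma$ of the form~\eqref{eq:quantifier}, the
constraint obtained from $\cP$ by replacing every term $\#_y^r[\varphi]$
with $\sum_{\sigma:\,r,\varphi\in\sigma}z_\sigma$, negated if
$\cP\notin\tau$. Together these express (S3).
\end{itemize}
There are $O(n)$ constraints and at most $2^{|\Gamma|}$ variables. After
like terms are collected on each side, every coefficient is at most
$n2^n$. Apply Theorem~\ref{thm:systems} with $t=O(n)$ and $K=2^{O(n)}$.
\end{proof}

\begin{thm}
\label{thm:time}
Algorithm~\ref{alg:main} decides the satisfiability of $\Phi$ in
deterministic time $2^{O(n^2)}$.
\end{thm}

\begin{proof}
The types can be listed in time $2^{O(n)}$ by inspecting the subsets of
$\Gamma$. There are $2^{O(n)}$ rounds, and each applies
Lemma~\ref{lem:star} to at most $2^{O(n)}$ types.
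\end{proof}

Together with the lower bound for $\GF$, this proves
Theorem~\ref{thm:main}.

\begin{rem}
The $\EXP$ upper bound also holds if LP quantifiers are interpreted over
$\N$, so that only structures in which their terms take finite values are
admitted. For each term $h=\#_y^r[\varphi]$ of an LP quantifier of the
input, add the conjunct $\forall x\,(x=x\to h\neq h+1)$, and do the same
with $x$ and $y$ exchanged. As observed in~\cite{LT}, the condition
$h\neq h+1$ says that $h$ is finite. The length grows at most
quadratically. To require finite degree as well, add these conjuncts for
the terms $\#_y^{R(x,y)}[x=x]$ and $\#_y^{R(y,x)}[x=x]$, for every binary
predicate $R$.
\end{rem}

\subsection{Comparison with the approaches by Lu and Tan and by
Bednarczyk and Fiuk}
\label{subsec:comparison}

Lu and Tan~\cite{LT} first translate the input into a normal form over a
larger vocabulary. They then form a graph of unary and binary types, with
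one deletion rule for vertices and another for edges, and they treat
isolated vertices separately when they build a model. Here the types are
taken from the input as it stands. A unary type is just a loop, so
vertices and edges are tested alike and there is a single model
construction.

The larger saving is in the arithmetic. The analysis in~\cite{LT} quotes
the Carath\'eodory bound of Eisenbrand and Shmonin~\cite{ES} on the
number of non-zero variables in a solution, Papadimitriou's
bound~\cite{Pa} on their values, and an extension of both bounds to
$\Ninf$. Bednarczyk and Fiuk~\cite{BF} encode the logic in Presburger
B\"uchi automata on finitely branching trees. Their procedure runs in
alternating polynomial space, and it too depends on succinct solutions
(see~\cite[Section~4.5]{LT}). The two proofs in
Section~\ref{sec:presburger} take the place of all these tools. What we
give up is the finer fact, proved in~\cite{LT}, that a single edge test
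has a certificate of polynomial size. Theorem~\ref{thm:main} does not
need it.

\section{Concluding remarks}
\label{sec:conclusion}

The exponential time bound for $\GP$ rests on two inductions. One is on
formulas, and shows that a good set of types unfolds into a model. The
other halves a solution of a linear system, and shows that good sets can
be recognised by graph search. The first makes no use of the linearity of
the LP quantifiers. Theorem~\ref{thm:characterisation} therefore holds
for arbitrary conditions on local counts, and only Lemma~\ref{lem:star}
depends on their form. The model we build is in general infinite, so the
argument does not cover finite satisfiability, for which we refer
to~\cite{BLT}.

\end{document}
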